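\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Cover Times and the Complex Gaussian Free Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On every finite weighted graph, the time that a random walk spends at a base
point before it covers a set is shown to be stochastically dominated by the
maximum over that set of the squared modulus of the complex Gaussian free field.
The same holds for cover levels of random interlacements on any transient graph.
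The inequality has no error term, is an equality for single points, and is the
upper counterpart of Zhai's lower bound by the real free field. As applications
we extend the commute time identity to an inequality for sets, and bound cover
times in logarithmically correlated networks with the correct $\log\log$ term.
The proof uses no isomorphism theorem. It rests on a Gaussian integration by
parts along covering probabilities.
\end{abstract}

\section{Introduction}

This article gives an exact Gaussian upper bound for the law of the cover time,
measured in local time, of an arbitrary subset of an arbitrary weighted graph.
Precise results on cover times have so far been of two kinds. For particular
graphs one knows second order terms and limit laws. The fluctuations are Gumbel
for random interlacements \cite{BeliusLevels}, for the discrete cylinder
\cite{BeliusCylinder} and for tori of dimension at least three
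\cite{BeliusTorus}, and there is a detailed theory for binary trees \cite{DZ}
and in two dimensions \cite{BK,LS1,LS2,Zhou,DRZ}. For general graphs one has the
comparison with the maximum of the Gaussian free field, found up to constants by
Ding, Lee and Peres \cite{DLP} and made asymptotically sharp by Ding \cite{Ding}
and Zhai \cite{Zhai}. There is a gap between the two kinds of result. Zhai's
\emph{lower} bound is an exact stochastic domination, but the real free field has
the wrong second order term in all the examples just listed. The general
\emph{upper} bounds of \cite{Ding,Zhai} carry an error that is larger than the
second order term. We show that there is an exact upper bound as well, and that
the field which provides it is the \emph{complex} free field.

To state the results, let $V$ be the vertex set of a finite connected graph with
edge weights $w_{xy}=w_{yx}>0$. Fix a root $o\in V$ and put $W=V\setminus\{o\}$.
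Consider the continuous time walk which starts at $o$ and jumps from $x$ to $y$ at
rate $w_{xy}$. For non-empty $F\subset W$ the \emph{cover level} of $F$ is
\begin{equation}\label{eq:defU}
U_F=\text{the time spent at $o$ before every vertex of $F$ has been visited.}
\end{equation}
This is the local time scale in which the Gumbel law of \cite{BeliusCylinder} is
expressed. Let $g$ be the Green function of the walk killed at $o$, so that
$g(x,x)$ is the effective resistance between $o$ and $x$. Let $\eta$ and $\eta'$
be independent centred Gaussian fields on $W$ with covariance $g$. The complex
free field is
\begin{equation}\label{eq:defpsi}
\psi=\frac{\eta+i\eta'}{\sqrt2}.
\end{equation}
Both $U_{\{x\}}$ and $|\psi_x|^2$ are exponential with mean $g(x,x)$.

We describe the applications first. Let $|E|$ be the total edge weight, and let
$C_F^+$ be the number of steps that the walk takes to cover $F$ and then return to
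$o$. Corollary \ref{cor:commute} states that
\begin{equation}\label{eq:introcommute}
\EE C_F^+\le |E|\;\EE\max_{x\in F}\big(\eta_x^2+\eta_x'^2\big).
\end{equation}
For a single point this holds with equality and is the commute time identity
\cite{Commute}. In general it contains the upper bound of \cite{DLP} and its sharp
first order form \cite{Ding,Zhai}.

Next let $L^u_x$ be the time spent at $x$ before the time spent at $o$ exceeds
$u$. In Corollary \ref{cor:local} we bound the whole field $L^u$ from below: for
all $\ell\in[0,\infty)^F$,
\begin{equation}\label{eq:introlocal}
\PP\big(L^u_x>\ell_x\text{ for all }x\in F\big)\ge
\PP\big(|\psi_x|+\sqrt{\ell_x}\le\sqrt u\text{ for all }x\in F\big).
\end{equation}

The third application concerns second order terms. Suppose that $F$ can be
labelled by points of $\{0,\dots,N-1\}^d$ so that $g(x,y)$ is within a constant of
$\sigma\log\frac{N}{|x-y|\vee1}$, or merely so that $g$ is dominated by such a
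covariance. Corollary \ref{cor:log} shows that for $0\le z\le\sqrt{\log N}$
\begin{equation}\label{eq:introlog}
\PP\Big(\frac{U_F}{\sigma\log N}>d\log N-\log\log N+z\Big)\le c(1+z)e^{-z}.
\end{equation}
No further assumption on the graph is made. For regular planar domains with wired
boundary the centring in \eqref{eq:introlog} is the true one \cite{LS1}, whereas
the real free field would put $\frac32$ in front of $\log\log N$ \cite{BZ}.

All three statements follow from the main theorem.

\begin{thm}[Domination by the complex free field]\label{thm:main}
For every finite connected weighted graph, every root $o$, every non-empty
$F\subset W$ and every $u\ge0$,
\begin{equation}\label{eq:main}
\PP(U_F>u)\le\PP\Big(\max_{x\in F}|\psi_x|^2>u\Big).
\end{equation}
For $u>0$ there is equality if and only if $g(x,y)=0$ for all distinct $x,y\in F$.

The same statements hold for a finite non-empty subset $F$ of a transient weighted
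graph, when $U_F=\inf\{u:F\subset\mathcal I^u\}$ is the cover level of $F$ by
random interlacements and $g$ is the Green function of the graph.
\end{thm}

The closest earlier result is the inequality
\begin{equation}\label{eq:zhai}
\PP\Big(\max_{x\in F}\eta_x>\sqrt{2u}\Big)\le\PP(U_F>u),
\end{equation}
which Zhai \cite{Zhai} derived from the generalized second Ray--Knight theorem
\cite{EKMRS} and the metric graph construction of Lupu \cite{Lupu}. Our method
gives a short new proof of \eqref{eq:zhai} too. Together \eqref{eq:main} and
\eqref{eq:zhai} place the cover level between the maxima of one and of two free
fields:
\[
\tfrac12\Big(\max_F\eta\Big)_+^2\ \preceq\ U_F\ \preceq\
\tfrac12\max_F\big(\eta^2+\eta'^2\big).
\]
The upper bound is often the more accurate of the two. For interlacements on
$\mathbb Z^d$ it has the same Gumbel limit as $U_F$, with the same centring, while
the left-hand side of \eqref{eq:zhai} tends to zero throughout the Gumbel window.
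See Remark \ref{rem:sharp} for this, and Remark \ref{rem:end} for graphs on which
neither bound gives the second order term.

Here is the idea of the proof. The part of $F$ that is still uncovered at level $u$
is a Markov chain, which jumps when an excursion from $o$ removes some of its
points. We show that the right-hand side of \eqref{eq:main}, as a function of $F$
and $u$, is a supersolution of the backward equation of this chain. Let
$A=\{x\in F:|\psi_x|^2>u\}$, and let $\rho(A)$ be the rate of excursions that visit
\emph{all} of $A$. The supersolution property says that
\begin{equation}\label{eq:introkey}
\text{the density of $\max_F|\psi|^2$ at $u$ is at most }\EE[\rho(A);A\ne\emptyset].
\end{equation}

Gaussian integration by parts is the usual tool for comparison inequalities, going
back to Slepian \cite{Slepian}. The new point is the direction in which we
integrate by parts. It is the function $h_A$, where $h_A(y)$ is the probability
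that the walk from $y$ covers $A$ before it reaches $o$. This function is
superharmonic, and its Laplacian has total mass $\rho(A)$. Moreover $h_A(y)$ does
not change when $y$ is added to $A$, so no boundary term arises when the field at
$y$ crosses the threshold, unless $y$ is the first point to do so. For the real
field this gives the reverse of \eqref{eq:introkey}, because the field overshoots
the threshold on $A$. For the complex field we multiply $h_A$ by $1/\bar\psi_X$,
where $X$ maximizes $|\psi|$. This factor removes the overshoot. Being
antiholomorphic, it contributes to the integration by parts only where the
maximizer changes, and there its contribution has the right sign.

The article is arranged as follows. Section \ref{sec:notation} sets up the
excursion process and collects preliminary lemmas. Section \ref{sec:applications}
derives \eqref{eq:introcommute}--\eqref{eq:introlog} from Theorem \ref{thm:main}.
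Section \ref{sec:domination} reduces Theorem \ref{thm:main} to
\eqref{eq:introkey}, which is proved in Section \ref{sec:density}.

The letter $c$ stands for a positive finite constant whose value may differ from
one occurrence to the next. It depends only on the parameters indicated in the
statement being proved. Theorem \ref{thm:main} involves no constants.

\section{Notation and preliminary results}\label{sec:notation}

We set $w_{xy}=0$ for pairs that are not edges, and $w_x=\sum_{y\in V}w_{xy}$. For
$f:W\to\mathbb C$ let
\[
(Qf)(x)=w_xf(x)-\sum_{y\in W}w_{xy}f(y),\qquad x\in W.
\]
The matrix $Q$ is symmetric and positive definite, $g=Q^{-1}$, and
$(Q1)(x)=w_{ox}$. The law of the walk started at $y$ is $P_y$, and $\cR$ is the set
of vertices that it visits before it first hits $o$. Indexed by the time spent at
$o$, the excursions from $o$ form a Poisson process of intensity $du\otimes\nu$,
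where
\[
\nu=\sum_{x\in W}w_{ox}P_x .
\]
Let $F_u$ be the set of vertices of $F$ not visited by the excursions with index at
most $u$. Then $\{U_F>u\}=\{F_u\neq\emptyset\}$, and $(F_u)_{u\ge0}$ is a Markov
chain on the subsets of $F$ with generator
\begin{equation}\label{eq:generator}
\mathcal Lf(S)=\int\big(f(S\setminus\cR)-f(S)\big)\,d\nu .
\end{equation}

Random interlacements fit into this setting. Let $F$ be a finite subset of a
transient weighted graph, and let $e_F$ be its equilibrium measure. The
trajectories that hit $F$, followed from their entrance to $F$ and indexed by their
level, form a Poisson process of intensity $du\otimes\sum_xe_F(x)P_x$ (see
\cite{Sznitman,Teixeira}). Watched only while it is in $F$, the walk is a Markov
chain with symmetric jump rates $w'_{xy}$, which is killed at $x$ at rate $e_F(x)$.
Give $F\cup\{o\}$ the weights $w'_{xy}$ and $w'_{ox}=e_F(x)$. This finite graph has
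Green function $g|_{F\times F}$, and its cover level has the law of the
interlacement cover level of $F$. It therefore suffices to treat finite graphs.

For $A\subset W$ and $y\in W$ define
\begin{equation}\label{eq:defh}
h_A(y)=P_y(A\subset\cR),\qquad m_A=Qh_A,\qquad\rho(A)=\nu(A\subset\cR).
\end{equation}
The next lemma is all that we use about the walk in Section \ref{sec:density}.

\begin{lem}\label{lem:h}
For all $A\subset W$ and $y\in W$,
\begin{equation}\label{eq:match}
h_{A\cup\{y\}}(y)=h_A(y).
\end{equation}
If $A\ne\emptyset$, then
\begin{equation}\label{eq:mass}
m_A\ge0,\qquad m_A=0\text{ on }W\setminus A,\qquad\sum_{x\in W}m_A(x)=\rho(A).
\end{equation}
\end{lem}

\begin{proof}
Since $y\in\cR$ under $P_y$, \eqref{eq:match} holds. Extend $h_B$ to $o$ by
$h_B(o)=1_{\{B=\emptyset\}}$. Conditioning on the first jump gives
$w_xh_A(x)=\sum_{y\in V}w_{xy}h_{A\setminus\{x\}}(y)$. Hence for non-empty $A$
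\[
m_A(x)=\sum_{y\in V}w_{xy}\big(h_{A\setminus\{x\}}(y)-h_A(y)\big).
\]
This is non-negative, and it vanishes if $x\notin A$. By the symmetry of $Q$ we
have $\sum_xm_A(x)=\sum_x(Q1)(x)h_A(x)=\rho(A)$.
\end{proof}

We turn to the Gaussian fields. The densities of $\eta$ and $\psi$ are proportional
to $\exp(-\frac12\sum_x\eta_x(Q\eta)_x)$ and $\exp(-\sum_x\psi_x(Q\bar\psi)_x)$.
Write
$\partial_y=\frac12(\frac{\partial}{\partial\Re\psi_y}-i\frac{\partial}{\partial\Im\psi_y})$,
so that $\partial_y\psi_y=1$ and $\partial_y\bar\psi_y=0$. For smooth functions $f$
that are bounded together with their first derivatives, integration by parts gives
\begin{equation}\label{eq:ibp}
\EE\Big[\frac{\partial f}{\partial\eta_y}(\eta)\Big]=\EE[(Q\eta)_yf(\eta)],
\qquad
\EE[\partial_yf(\psi)]=\EE[(Q\bar\psi)_yf(\psi)].
\end{equation}
For $S\subset W$ and $u\ge0$ let
\begin{equation}\label{eq:PsiPhi}
\Psi(S,u)=\PP\Big(\max_{x\in S}|\psi_x|^2>u\Big),\qquad
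\Phi(S,u)=\PP\Big(\max_{x\in S}\eta_x>\sqrt{2u}\Big),
\end{equation}
both being zero if $S=\emptyset$. These functions of $u$ are continuous on
$[0,\infty)$ and smooth on $(0,\infty)$. To see this, rescale (for $\Psi$) or
translate (for $\Phi$) the domain of the Gaussian integral so that it does not
depend on $u$.

Two classical inequalities are needed for the third application. Let $Z$ and $Z'$
be centred Gaussian vectors. If the covariance matrix of $Z'$ minus that of $Z$ is
positive semi-definite, then $\PP(Z\notin K)\le\PP(Z'\notin K)$ for every symmetric
convex set $K$ (Anderson \cite{Anderson}). If the coordinates of $Z$ and $Z'$ have
the same variances and $\EE Z_iZ_j\ge\EE Z'_iZ'_j$ for all $i,j$, then $\max Z$ is
stochastically dominated by $\max Z'$ (Slepian \cite{Slepian}). That application
also uses the following ballot estimate. It is of a standard type, and we include a
proof for completeness.

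\begin{lem}\label{lem:ballot}
Let $(Z_j)_{j\ge0}$ be a random walk from $0$ with standard Gaussian steps, and let
$a\ge1$, $k\ge1$, $D\ge0$. Suppose that $f_0=y\ge0$ and
$|f_i-f_j|\le a|i-j|^{1/4}$ for $0\le i,j\le k$. Then, with $c=c(a)$,
\begin{equation}\label{eq:ballot}
\PP\big(Z_j\le f_j\text{ for }j\le k,\ Z_k>f_k-D\big)\le
\frac{c(1+D)^2}{k}\Big(1\wedge\frac{1+y}{\sqrt k}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $T=\inf\{j\ge1:Z_j>y+aj^{1/4}\}$ and $e_m=\EE(T\wedge m)^{1/4}$. We first show
that
\begin{equation}\label{eq:survival}
\PP(T>m)\le c(1+y)/\sqrt m,\qquad m\ge1.
\end{equation}
The overshoot of a standard Gaussian above a non-negative level has conditional
mean at most one. Since $\EE Z_{T\wedge m}=0$, it follows that
\[
\EE[Z_m^-;T>m]=\EE[Z_T;T\le m]+\EE[Z_m^+;T>m]\le y+ae_m+1 .
\]
Both $Z_m^-$ and $1_{\{T>m\}}$ are decreasing functions of the steps. By Harris'
inequality the left-hand side is therefore at least $\PP(T>m)\sqrt{m/2\pi}$. Thus
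$\PP(T>j)\le c(1+y+e_m)/\sqrt j$ for $1\le j\le m$, and for any integer $J\ge1$
\[
e_m=\sum_{j=0}^{m-1}\big((j+1)^{1/4}-j^{1/4}\big)\PP(T>j)
\le J^{1/4}+c(1+y+e_m)J^{-1/4}.
\]
Taking $J$ to be a large constant gives $e_m\le c(1+y)$, and so
\eqref{eq:survival}.

The bound \eqref{eq:ballot} is trivial for $k\le2$. Otherwise let
$m=\lfloor k/3\rfloor$. On the event in \eqref{eq:ballot} we have, for all
$j\le m$,
\[
Z_j\le y+aj^{1/4},\qquad Z_{k-j}-Z_k\le D+aj^{1/4},\qquad Z_k\in(f_k-D,f_k].
\]
The first two conditions concern the first $m$ and the last $m$ steps, and
\eqref{eq:survival} applies to each. Given these $2m$ steps, the third condition
has probability at most $cD/\sqrt k$. Multiplying the three bounds proves the
lemma.
\end{proof}

\section{Applications: expected cover times, local times and logarithmic
correlations}\label{sec:applications}

In this section we assume Theorem \ref{thm:main} and \eqref{eq:zhai}, both of which
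are proved in Sections \ref{sec:domination} and \ref{sec:density}. The first
corollary follows by integration over $u$, the second by enlarging the graph, and
the third by a purely Gaussian estimate.

\begin{cor}[Commute time inequality for sets]\label{cor:commute}
Let $M=\EE\max_F\eta$ and $R=\max_{x\in F}g(x,x)$. Then
\begin{equation}\label{eq:commute}
|E|\,M^2\le\EE C_F^+\le|E|\;\EE\max_F\big(\eta^2+\eta'^2\big)
\le|E|\,\big(M+5\sqrt R\big)^2 .
\end{equation}
\end{cor}

\begin{proof}
Let $n_F$ be the number of excursions needed to cover $F$. Holding times at $o$
have mean $1/w_o$, and the mean number of steps in an excursion is $2|E|/w_o$. By
Wald's identity $\EE U_F=\EE n_F/w_o$ and $\EE C_F^+=2|E|\,\EE n_F/w_o$, so
$\EE C_F^+=2|E|\,\EE U_F$. Integrating \eqref{eq:zhai} and \eqref{eq:main} over $u$
gives the first two inequalities.

For the third let $H(\theta)=\max_F(\eta\cos\theta+\eta'\sin\theta)$. This is a
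periodic Lipschitz function, so
\[
\max_F\sqrt{\eta^2+\eta'^2}=\max_\theta H(\theta)\le
H(0)+\frac12\int_0^{2\pi}|H'(\theta)|\,d\theta .
\]
The Gaussian Poincar\'e inequality gives $\|H(0)\|_2\le M+\sqrt R$. For fixed
$\theta$, the derivative $H'(\theta)$ is the value of
$\eta'\cos\theta-\eta\sin\theta$ at the maximizing vertex. This free field is
independent of that vertex, so $\|H'(\theta)\|_2\le\sqrt R$. By Minkowski's
inequality $\|\max_\theta H\|_2\le M+(1+\pi)\sqrt R$.
\end{proof}

\begin{cor}[Lower bound for local times]\label{cor:local}
The inequality \eqref{eq:introlocal} holds for all $u>0$ and
$\ell\in[0,\infty)^F$.
\end{cor}

\begin{proof}
Fix $\varepsilon>0$ and $k\ge2$. Attach to each $x\in F$ a set of $k$ new leaves by
edges of weight $(\log k)/(\ell_x+\varepsilon)$, and let $F'$ be the set of all new
leaves. Deleting the time spent in $F'$ from the new walk gives the original walk.
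A given leaf of $x$ is first visited when the time spent at $x$ reaches an
exponential variable of mean $(\ell_x+\varepsilon)/\log k$. These variables are
independent of each other and of the original walk. Their maximum over the leaves
of $x$ tends to $\ell_x+\varepsilon$ in probability as $k\to\infty$. Therefore
\[
\limsup_{k\to\infty}\PP(U_{F'}\le u)\le\PP(L_x^u>\ell_x\text{ for all }x\in F).
\]
The complex free field of the new graph equals $\psi$ on $W$. At a leaf of $x$ it
equals $\psi_x$ plus an independent complex Gaussian, whose squared modulus is
again exponential of mean $(\ell_x+\varepsilon)/\log k$. So by \eqref{eq:main}
\[
\liminf_{k\to\infty}\PP(U_{F'}\le u)\ge
\PP\big(|\psi_x|+\sqrt{\ell_x+2\varepsilon}\le\sqrt u\text{ for all }x\in F\big).
\]
Now let $\varepsilon\downarrow0$ and use that $|\psi_x|$ has no atoms.
\end{proof}

\begin{cor}[Logarithmically correlated networks]\label{cor:log}
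Let $d\ge1$, $\sigma>0$, $K\ge0$ and $N\ge3$. Suppose that $F$ is identified with a
subset of $\{0,\dots,N-1\}^d$. Suppose also that there is a symmetric matrix
$\Gamma$ on $F$ such that $\Gamma-g|_{F\times F}$ is positive semi-definite and,
for all distinct $x,y\in F$,
\begin{equation}\label{eq:Gamma}
\Gamma(x,x)\le\sigma\log N+K,\qquad
\Gamma(x,y)\ge\sigma\log\frac{N}{|x-y|_\infty}-K .
\end{equation}
Then \eqref{eq:introlog} holds for $0\le z\le\sqrt{\log N}$, with
$c=c(d,\sigma,K)$.
\end{cor}

We compare $\psi$ with a branching random walk in the plane. Take the rooted tree
in which every vertex has $b\ge2$ children. Attach to its edges independent complex
variables whose real and imaginary parts are independent standard Gaussians, and
let $Y_v$ be their sum along the path from the root to $v$. Put
$\beta=\sqrt{2\log b}$. The following lemma is a discrete time version of an
estimate of Mallein \cite{Mallein} for branching Brownian motion; see also
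\cite{BG}.

\begin{lem}\label{lem:brw}
For all $n\ge1$ and $y\ge0$, with $c=c(b)$,
\[
\PP\Big(\max_{v\text{ in generation }n}|Y_v|>\beta n-\frac{\log n}{\beta}+y\Big)
\le c(1+y)e^{-\beta y}.
\]
\end{lem}

\begin{proof}
For $0\le k\le n$ put
\[
f_k=y-\frac{k\log n}{\beta n}+\big(k\wedge(n-k)\big)^{1/4},\qquad r_k=\beta k+f_k .
\]
Since $\frac kn\log n\le1+\log k$ for $1\le k\le n$, the sequence $f$ satisfies the
hypothesis of Lemma \ref{lem:ballot} for some $a=a(b)$, and
\begin{equation}\label{eq:fk}
e^{-\beta f_k}\le c\,k\,e^{-\beta y}e^{-\beta(k\wedge(n-k))^{1/4}},\qquad
\tfrac12\beta k\le r_k\le c(k+y).
\end{equation}
For the lower bound on $r_k$ we used $\frac{\log n}{n}\le\frac1e$ and
$\beta^2\ge2\log2$.

Let $B_j=Z_j+iZ'_j$ be the walk along one line of descent. Let $\mathcal E_k$ be
the set of paths with modulus at most $r_j$ at all times $j<k$, and modulus larger
than $r_k$ at time $k$. The probability in the lemma is at most
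$\sum_{k=1}^nb^k\PP(B\in\mathcal E_k)$. Write $\tilde B_j=\beta j+B_j$. By a
Gaussian change of measure and the rotation invariance of $\mathcal E_k$,
\[
\PP(\tilde B\in\mathcal E_k)=e^{-\beta^2k/2}\,
\EE\big[I_0(\beta|B_k|);B\in\mathcal E_k\big],\qquad
I_0(s)=\frac1{2\pi}\int_0^{2\pi}e^{s\cos\theta}d\theta .
\]
The function $I_0$ is increasing and $I_0(s)\ge ce^s/\sqrt{1+s}$. As
$b^k=e^{\beta^2k/2}$, we obtain
\begin{equation}\label{eq:tilt}
b^k\PP(B\in\mathcal E_k)\le c\sqrt{k+y}\;e^{-\beta f_k}\,\PP(\tilde B\in\mathcal E_k).
\end{equation}

If $\tilde B\in\mathcal E_k$, then $Z_j\le f_j$ for $j<k$. Moreover either
$Z_k<-\beta k$, which has probability at most $e^{-\beta^2k/2}$, or
$Z_k>f_k-Z_k'^2/r_k$. In the second case $Z_{k-1}>f_{k-1}-D$, where
$D=Z_k'^2/r_k+|Z_k-Z_{k-1}|+a$. The variable $D$ is independent of $(Z_j)_{j<k}$,
and $\EE(1+D)^2\le c$ by \eqref{eq:fk}. Lemma \ref{lem:ballot}, applied
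conditionally on $D$, gives
\[
\PP(\tilde B\in\mathcal E_k)\le\frac ck\Big(1\wedge\frac{1+y}{\sqrt k}\Big)
\]
for $k\ge2$, and this bound is trivial for $k=1$. So the right-hand side of
\eqref{eq:tilt} is at most $c(1+y)e^{-\beta f_k}/k$. Summing over $k$ with the help
of \eqref{eq:fk} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
Let $b=2^d$, $\tau=\sigma\log2$, $n=\lceil\log_2N\rceil$ and
$n'=n+\lceil2K/\tau\rceil+1$. The dyadic subdivision of $\{0,\dots,2^n-1\}^d$
identifies $x\in F$ with a vertex in generation $n$. Let $v(x)$ be a fixed
descendant of that vertex in generation $n'$. Suppose that $x\ne y$ and that their
last common ancestor is in generation $j$. Then $|x-y|_\infty\le2^{n-j}$, so by
\eqref{eq:Gamma}
\begin{equation}\label{eq:treecov}
\tau j\le\Gamma(x,y)+K+\tau .
\end{equation}
Define $s_x>0$ by $s_x^2=\tau n'-\Gamma(x,x)$, and note that $s_x^2\ge K+\tau$. Let
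$\xi$ be a complex Gaussian field on $F$ whose real and imaginary parts are
independent with covariance $\Gamma'(x,y)=\Gamma(x,y)+s_xs_y$. By
\eqref{eq:treecov}, $\Gamma'$ is at least the covariance of $\sqrt\tau\Re Y_{v(x)}$
entry by entry, with equality on the diagonal.

Let $\theta$ range over an interval of length $\pi/2$. The process
$\Re(e^{-i\theta}\xi_x)$ has covariance $\Gamma'(x,y)\cos(\theta-\theta')$, and the
cosine is non-negative. So Slepian's inequality compares its maximum with that of
$\sqrt\tau\Re(e^{-i\theta}Y_{v(x)})$. Using in turn Theorem \ref{thm:main},
Anderson's inequality and this comparison on four such intervals, we get
\begin{equation}\label{eq:chain}
\PP(U_F>u)\le\PP\Big(\max_F|\xi|>\sqrt{2u}\Big)\le
4\,\PP\Big(\max_{v\text{ in generation }n'}|Y_v|>\sqrt{2u/\tau}\Big).
\end{equation}
Take $u=\sigma\log N\,(d\log N-\log\log N+z)$ and write $t=\log_2N$. Then
$2u/\tau=\beta^2t^2+2t(z-\log\log N)$. Since $(z-\log\log N)^2\le ct$ and
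$|n'-t|\le c$, it follows that
\[
\sqrt{2u/\tau}\ge\beta n'-\frac{\log n'}{\beta}+\frac z\beta-c .
\]
Now \eqref{eq:introlog} follows from \eqref{eq:chain} and Lemma \ref{lem:brw}. (For
bounded $z$ it is trivial.)
\end{proof}

\begin{rem}\label{rem:sharp}
(1) Consider interlacements on $\mathbb Z^d$, $d\ge3$, and let
$u=g(0,0)(\log|F|+z)$ with $z$ fixed. The Gaussian correlation inequality
\cite{Royen} and Theorem \ref{thm:main} give
\[
\big(1-e^{-z}/|F|\big)^{|F|}\le\PP\Big(\max_F|\psi|^2\le u\Big)\le\PP(U_F\le u).
\]
By \cite{BeliusLevels} the right-hand side tends to $\exp(-e^{-z})$ as
$|F|\to\infty$. Hence the two sides of \eqref{eq:main} have the same limit. In
contrast, a union bound shows that the left-hand side of \eqref{eq:zhai} is
$O((\log|F|)^{-1/2})$.

(2) Let $F$ be any subset of $\{0,\dots,N-1\}^2$. Give the edges of $\mathbb Z^2$
weight one, and contract $\mathbb Z^2\setminus F$ to the root. Corollary
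\ref{cor:log} applies with $\sigma=\frac1{2\pi}$ and a universal $K$, taking for
$\Gamma$ the Green function of the concentric box of side $3N$ (see Section 1.6 of
\cite{Lawler}). It shows that $\sqrt{U_F}$ exceeds
\[
\frac{\log N}{\sqrt\pi}-\frac{\log\log N}{4\sqrt\pi}
\]
by at most a tight random variable, with no assumption on the boundary of $F$. For
lattice approximations of a regular domain, Louidor and Saglietti \cite{LS1} proved
that $\sqrt{C/|F|}$ is tight around this value, where $C$ is the cover time. In
that case $\sqrt{C/|F|}-\sqrt{U_F}$ is tight as well, by Doob's inequality, because
$\sum_xL^u_x$ has mean $u|F|$ and variance $2u\sum_{x,y}g(x,y)\le cuN^4$. So for
these domains \eqref{eq:main} is accurate to the order of the fluctuations.
\end{rem}

\section{Domination of the cover level}\label{sec:domination}

We now prove Theorem \ref{thm:main} and \eqref{eq:zhai}, given the following two
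propositions. Their proofs are postponed to Section \ref{sec:density}. Recall
$\rho$ from \eqref{eq:defh}, and $\Psi$ and $\Phi$ from \eqref{eq:PsiPhi}.

\begin{prop}[The complex field]\label{pro:complex}
Let $S\subset W$ be non-empty, let $u>0$ and put $A=\{x\in S:|\psi_x|^2>u\}$. Then
\begin{equation}\label{eq:complex}
-\frac{\partial}{\partial u}\Psi(S,u)\le\EE[\rho(A);A\ne\emptyset].
\end{equation}
The inequality is strict if $g(x,y)>0$ for some distinct $x,y\in S$.
\end{prop}

\begin{prop}[The real field]\label{pro:real}
Let $S\subset W$ be non-empty, let $u>0$ and put $A'=\{x\in S:\eta_x>\sqrt{2u}\}$.
Then
\begin{equation}\label{eq:real}
-\frac{\partial}{\partial u}\Phi(S,u)\ge\EE[\rho(A');A'\ne\emptyset].
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} and of \eqref{eq:zhai}]
As explained in Section \ref{sec:notation}, we may assume that the graph is finite.
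For $u=0$ there is nothing to prove. For any fixed set $\cR$ we have
\[
\Psi(S,u)-\Psi(S\setminus\cR,u)=\PP(\emptyset\ne A\subset\cR).
\]
Integrate this against $\nu$. By \eqref{eq:generator} and Fubini's theorem,
\[
\mathcal L\Psi(\cdot,u)(S)=-\EE[\rho(A);A\neq\emptyset].
\]
Thus Proposition \ref{pro:complex} says that
\begin{equation}\label{eq:super}
\Big(\mathcal L-\frac{\partial}{\partial u}\Big)\Psi(S,u)\le0
\qquad\text{for all }S\subset W,\ u>0,
\end{equation}
the case $S=\emptyset$ being trivial.

Fix $u>0$ and let $\varphi(v)=\EE\Psi(F_v,u-v)$ for $v\in[0,u]$. The chain $(F_v)$
has a finite state space. So $\varphi$ is continuous on $[0,u]$, and on $(0,u)$
\begin{equation}\label{eq:derivative}
\varphi'(v)=\EE\Big[\Big(\mathcal L-\frac{\partial}{\partial u}\Big)\Psi(F_v,u-v)\Big]\le0 .
\end{equation}
Since $\Psi(S,0)=1_{\{S\neq\emptyset\}}$, we conclude that
\[
\PP(U_F>u)=\PP(F_u\ne\emptyset)=\varphi(u)\le\varphi(0)=\Psi(F,u).
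\]
This is \eqref{eq:main}.

Suppose that $g(x,y)>0$ for some distinct $x,y\in F$. Then \eqref{eq:super} is
strict at $S=F$. As $\PP(F_v=F)>0$, the inequalities \eqref{eq:derivative} and
\eqref{eq:main} are strict too. If there is no such pair, then no excursion visits
two points of $F$. In that case $(U_{\{x\}})_{x\in F}$ and $(|\psi_x|^2)_{x\in F}$
both consist of independent exponential variables with means $g(x,x)$, and
\eqref{eq:main} is an equality.

In the same way Proposition \ref{pro:real} shows that
$v\mapsto\EE\Phi(F_v,u-v)$ is non-decreasing. Hence
$\Phi(F,u)\le\EE\Phi(F_u,0)\le\PP(F_u\neq\emptyset)$, which is \eqref{eq:zhai}.
\end{proof}

\section{The density of the maximum}\label{sec:density}

It remains to prove Propositions \ref{pro:complex} and \ref{pro:real}. Fix a
non-empty $S\subset W$. We want to apply \eqref{eq:ibp} to $h_A$, where $A$ is the
set on which the field exceeds a threshold. To make this a smooth function of the
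field, we let each $x\in S$ belong to $A$ independently, with a probability $p_x$
that will depend smoothly on the field at $x$. For $p\in[0,1]^S$ and $B\subset S$
define
\[
\pi_p(B)=\prod_{x\in B}p_x\prod_{x\in S\setminus B}(1-p_x),\qquad
h^p=\sum_{\emptyset\ne B\subset S}\pi_p(B)\,h_B .
\]
Then $0\le h^p\le1$, and $h^p=0$ if $p=0$. Also
\begin{equation}\label{eq:Qhp}
Qh^p=\sum_{\emptyset\ne B\subset S}\pi_p(B)\,m_B .
\end{equation}
The cancellation that makes the method work is contained in the next lemma.

\begin{lem}\label{lem:cancel}
For every $y\in S$,
\begin{equation}\label{eq:cancel}
\frac{\partial h^p(y)}{\partial p_y}=\prod_{x\in S\setminus\{y\}}(1-p_x).
\end{equation}
\end{lem}

\begin{proof}
The left-hand side equals
\[
\sum_{B\subset S\setminus\{y\}}\ \prod_{x\in B}p_x
\prod_{x\in S\setminus(B\cup\{y\})}(1-p_x)\;
\Big(h_{B\cup\{y\}}(y)-h_B(y)1_{\{B\ne\emptyset\}}\Big).
\]
By \eqref{eq:match} the last bracket is zero if $B\ne\emptyset$, and it is one if
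$B=\emptyset$.
\end{proof}

Below we use a smooth non-decreasing function $\chi:\mathbb R\to[0,1]$, associated
to a threshold $s>0$ and to $\varepsilon\in(0,1)$, such that
\begin{equation}\label{eq:chi}
\chi=0\text{ on }(-\infty,s],\qquad\chi=1\text{ on }[s+\varepsilon,\infty),
\qquad\chi'\le2/\varepsilon .
\end{equation}
Constants in this section may depend on the graph and on $s$, but not on
$\varepsilon$. We begin with the real field, for which Lemma \ref{lem:cancel} is
all that is needed.

\begin{proof}[Proof of Proposition \ref{pro:real}]
Take $s=\sqrt{2u}$ and $p_x=\chi(\eta_x)$. Apply \eqref{eq:ibp} to $f=h^p(y)$ and
sum over $y\in W$. For $y\notin S$ this function does not depend on $\eta_y$. By
\eqref{eq:cancel}, \eqref{eq:Qhp} and the symmetry of $Q$,
\begin{equation}\label{eq:realibp}
\EE\Big[\sum_{y\in S}\chi'(\eta_y)\prod_{x\in S\setminus\{y\}}(1-p_x)\Big]
=\EE\Big[\sum_{\emptyset\neq B\subset S}\pi_p(B)\sum_{x\in B}m_B(x)\eta_x\Big].
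\end{equation}
The sum on the left equals $\chi'(\max_S\eta)$ unless two of the $\eta_x$, $x\in S$,
lie in $[s,s+\varepsilon]$. That event has probability at most $c\varepsilon^2$,
and $\chi'\le2/\varepsilon$. So as $\varepsilon\downarrow0$ the left-hand side
tends to the density of $\max_S\eta$ at $s$, which is
$-s\frac{\partial}{\partial u}\Phi(S,u)$. By dominated convergence the right-hand
side tends to $\EE[\sum_{x\in A'}m_{A'}(x)\eta_x;A'\ne\emptyset]$. Since $\eta>s$
on $A'$, this is at least $s\,\EE[\rho(A');A'\neq\emptyset]$ by \eqref{eq:mass}.
\end{proof}

We turn to the complex field. Let $r=\max_S|\psi|$, and let $X\in S$ be the vertex
at which this maximum is attained, which is almost surely unique. We approximate
$1/\bar\psi_X$ by
\begin{equation}\label{eq:vk}
v_k=\frac{\sum_{x\in S}|\psi_x|^{2k-2}\psi_x}{\sum_{x\in S}|\psi_x|^{2k}},
\qquad k=2,3,\dots
\end{equation}
On $\{r>0\}$ the function $v_k$ is smooth and homogeneous of degree $-1$. It
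satisfies $|v_k|\le|S|/r$, and $v_k\to1/\bar\psi_X$ almost surely as $k\to\infty$.
The derivatives of $v_k$ become large near the set where the maximizer changes. The
next lemma shows that the real part of $\partial_yv_k$ can only be large and
\emph{positive} there.

\begin{lem}\label{lem:vk}
There are functions $e_k$ on $\{r>0\}$, with $0\le e_k\le|S|/r^2$ and $e_k\to0$
pointwise, such that
\begin{equation}\label{eq:vkbound}
\Re\partial_yv_k\ge-e_k\qquad\text{for all }y\in S .
\end{equation}
\end{lem}

\begin{proof}
Let $\Sigma$ be the denominator in \eqref{eq:vk}. Applying $\partial_y$ to the
numerator gives $k|\psi_y|^{2k-2}$, and
$\partial_y\Sigma=k|\psi_y|^{2k-2}\bar\psi_y$. Hence
\[
\partial_yv_k=\frac{k|\psi_y|^{2k-2}}{\Sigma^2}\sum_{x\in S}|\psi_x|^{2k-2}
\big(|\psi_x|^2-\psi_x\bar\psi_y\big).
\]
Put $t_x=|\psi_x|/r\in[0,1]$. Using $|t_x-t_y|\le1-t_xt_y$ we have
\[
\Re\big(|\psi_x|^2-\psi_x\bar\psi_y\big)\ge r^2t_x(t_x-t_y)\ge-r^2(1-t_xt_y).
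\]
Since $\Sigma\ge r^{2k}$, \eqref{eq:vkbound} holds with
\[
e_k=\frac1{r^2}\max_{y\in S}\sum_{x\in S}k(t_xt_y)^{2k-2}(1-t_xt_y).
\]
For every $t\in[0,1]$ the quantity $kt^{2k-2}(1-t)$ is at most $k/(2k-1)\le1$, and
it tends to zero as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:complex}]
Take $s=u$ in \eqref{eq:chi} and $p_x=\chi(|\psi_x|^2)$. For $y\in W$ let
$f_y=h^p(y)v_k$. As $h^p$ vanishes on $\{r^2\le u\}$, the function $f_y$ extends
smoothly by zero to $\{r=0\}$. It is bounded together with its first derivatives.
For $y\notin S$ it does not depend on $\psi_y$. For $y\in S$ we have
$\partial_yp_y=\chi'(|\psi_y|^2)\bar\psi_y$, so by \eqref{eq:cancel}
\[
\partial_yf_y=v_k\bar\psi_y\,q_y+h^p(y)\,\partial_yv_k,\qquad\text{where }
q_y=\chi'(|\psi_y|^2)\prod_{x\in S\setminus\{y\}}(1-p_x).
\]
Apply \eqref{eq:ibp} to $f_y$ and sum over $y\in W$. Using \eqref{eq:Qhp} and the
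symmetry of $Q$, we obtain
\begin{equation}\label{eq:complexibp}
\EE\Big[\sum_{y\in S}q_y\,v_k\bar\psi_y\Big]
+\EE\Big[\sum_{y\in S}h^p(y)\,\partial_yv_k\Big]
=\EE\Big[\sum_{\emptyset\ne B\subset S}\pi_p(B)\sum_{x\in B}m_B(x)\,v_k\bar\psi_x\Big].
\end{equation}
All three integrands vanish unless $r^2>u$.

Take real parts and let $k\to\infty$. Since $0\le h^p\le1$, Lemma \ref{lem:vk}
shows that the real part of the second term is at least $-|S|\,\EE[e_k;r^2>u]$.
This tends to zero by dominated convergence. In the other two terms we may pass to
the limit because $|v_k\bar\psi_x|\le|S|$ for $x\in S$. The result is
\begin{equation}\label{eq:afterk}
\EE\Big[\sum_{y\in S}q_y\Re\frac{\psi_y}{\psi_X}\Big]\le
\EE\Big[\sum_{\emptyset\ne B\subset S}\pi_p(B)\sum_{x\in B}m_B(x)
\Re\frac{\psi_x}{\psi_X}\Big].
\end{equation}

Next let $\varepsilon\downarrow0$. Let $\mathcal B$ be the event that at least two
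of the $|\psi_x|^2$, $x\in S$, lie in $[u,u+\varepsilon]$. Each pair
$(\psi_x,\psi_y)$ has a bounded density, so $\PP(\mathcal B)\le c\varepsilon^2$.
Outside $\mathcal B$, $q_y\neq0$ forces $|\psi_y|^2\in[u,u+\varepsilon]$ and
$|\psi_x|^2<u$ for all other $x\in S$, so that $y=X$. Conversely, outside
$\mathcal B$ we have $q_X=\chi'(r^2)$. Thus the sum on the left of
\eqref{eq:afterk} equals $\chi'(r^2)$ outside $\mathcal B$, while on $\mathcal B$
both are at most $c/\varepsilon$ in absolute value. The left-hand side is therefore
$\EE\chi'(r^2)+O(\varepsilon)$, which tends to
$-\frac{\partial}{\partial u}\Psi(S,u)$. On the right-hand side
$\pi_p(B)\to1_{\{B=A\}}$ pointwise. By dominated convergence
\begin{equation}\label{eq:refined}
-\frac{\partial}{\partial u}\Psi(S,u)\le
\EE\Big[\sum_{x\in A}m_A(x)\Re\frac{\psi_x}{\psi_X};A\ne\emptyset\Big].
\end{equation}
Since $|\psi_x/\psi_X|\le1$, \eqref{eq:complex} now follows from \eqref{eq:mass}.

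Finally suppose that $g(x,y)>0$ for distinct $x,y\in S$. Then $x$ and $y$ are
joined by a path in $W$, so $\rho(\{x,y\})>0$. By \eqref{eq:mass} we may assume
that $m_{\{x,y\}}(x)>0$. The event $\{A=\{x,y\},X=y\}$ has positive probability,
and on it $\Re(\psi_x/\psi_X)<1$ almost surely. So the right-hand side of
\eqref{eq:refined} is strictly smaller than that of \eqref{eq:complex}.
\end{proof}

With this, Theorem \ref{thm:main} and its corollaries are proved. We end with a
limitation of the theorem and an open question.

\begin{rem}\label{rem:end}
(1) The bounds \eqref{eq:main} and \eqref{eq:zhai} do not determine the second
order term on every graph. Let $F$ consist of the $n$ leaves of a star whose centre
is joined to $o$ by a single edge, all weights being one. Then
$\EE U_F=\log n+O(1)$. The lower bound \eqref{eq:zhai} falls short of this by about
$\frac12\log\log n$. The upper bound exceeds it by a term of order $\sqrt{\log n}$,
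because the maximizing leaf can align its phase with that of the centre. The same
loss is to be expected whenever the values of the field on $F$ share a component of
variance comparable to $\max_Fg(x,x)$. We do not know a Gaussian functional that
gives $\EE U_F$ up to $O(\max_Fg(x,x))$ on all graphs.

(2) The field $|\psi|^2$ has the law of the total occupation times in Wilson's
algorithm rooted at $o$, run in continuous time (see Chapter 8 of \cite{LeJan}).
Theorem \ref{thm:main} therefore says that the time spent at the root by the
Aldous--Broder algorithm is stochastically smaller than the largest time spent at a
vertex by Wilson's algorithm. With times divided by the stationary measure, this
statement makes sense for non-reversible chains. Our proof uses the positivity of
the Gaussian density, and we leave open whether the statement remains true in that
generality.
\end{rem}

\begin{thebibliography}{99}

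\bibitem{Anderson} T.~W. Anderson. The integral of a symmetric unimodal function
over a symmetric convex set and some probability inequalities. \emph{Proc. Amer.
Math. Soc.}, 6:170--176, 1955.

\bibitem{BeliusCylinder} D.~Belius. Cover times in the discrete cylinder. arXiv
preprint, 2011.

\bibitem{BeliusLevels} D.~Belius. Cover levels and random interlacements.
\emph{Ann. Appl. Probab.}, 22:522--540, 2012.

\bibitem{BeliusTorus} D.~Belius. Gumbel fluctuations for cover times in the
discrete torus. \emph{Probab. Theory Related Fields}, 157:635--689, 2013.

\bibitem{BK} D.~Belius and N.~Kistler. The subleading order of two dimensional
cover times. \emph{Probab. Theory Related Fields}, 167:461--552, 2017.

\bibitem{BG} V.~Bezborodov and N.~Gantert. The maximal displacement of radially
symmetric branching random walk in $\mathbb R^d$. \emph{Electron. J. Probab.}, 28,
2023.

\bibitem{BZ} M.~Bramson and O.~Zeitouni. Tightness of the recentered maximum of the
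two-dimensional discrete Gaussian free field. \emph{Comm. Pure Appl. Math.},
65:1--20, 2012.

\bibitem{Commute} A.~K. Chandra, P.~Raghavan, W.~L. Ruzzo, R.~Smolensky and
P.~Tiwari. The electrical resistance of a graph captures its commute and cover
times. \emph{Comput. Complexity}, 6:312--340, 1996.

\bibitem{DRZ} A.~Dembo, J.~Rosen and O.~Zeitouni. Limit law for Brownian cover time
of the two dimensional torus. arXiv:2610.03555.

\bibitem{Ding} J.~Ding. Asymptotics of cover times via Gaussian free fields:
bounded-degree graphs and general trees. \emph{Ann. Probab.}, 42:464--496, 2014.

\bibitem{DLP} J.~Ding, J.~R. Lee and Y.~Peres. Cover times, blanket times, and
majorizing measures. \emph{Ann. of Math. (2)}, 175:1409--1471, 2012.

\bibitem{DZ} J.~Ding and O.~Zeitouni. A sharp estimate for cover times on binary
trees. \emph{Stochastic Process. Appl.}, 122:2117--2133, 2012.

\bibitem{EKMRS} N.~Eisenbaum, H.~Kaspi, M.~B. Marcus, J.~Rosen and Z.~Shi. A
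Ray--Knight theorem for symmetric Markov processes. \emph{Ann. Probab.},
28:1781--1796, 2000.

\bibitem{Lawler} G.~F. Lawler. \emph{Intersections of random walks}. Birkh\"auser,
Boston, 1991.

\bibitem{LeJan} Y.~Le Jan. \emph{Markov paths, loops and fields}. Lecture Notes in
Mathematics 2026. Springer, 2011.

\bibitem{LS1} O.~Louidor and S.~Saglietti. Tightness for the cover time of wired
planar domains. arXiv:2406.11034.

\bibitem{LS2} O.~Louidor and S.~Saglietti. A limit in law for the cover time and
last visited vertex of wired planar domains. arXiv:2602.21277.

\bibitem{Lupu} T.~Lupu. From loop clusters and random interlacements to the free
field. \emph{Ann. Probab.}, 44:2117--2146, 2016.

\bibitem{Mallein} B.~Mallein. Maximal displacement of $d$-dimensional branching
Brownian motion. \emph{Electron. Commun. Probab.}, 20, 2015.

\bibitem{Royen} T.~Royen. A simple proof of the Gaussian correlation conjecture
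extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.},
48:139--145, 2014.

\bibitem{Slepian} D.~Slepian. The one-sided barrier problem for Gaussian noise.
\emph{Bell System Tech. J.}, 41:463--501, 1962.

\bibitem{Sznitman} A.-S. Sznitman. Vacant set of random interlacements and
percolation. \emph{Ann. of Math. (2)}, 171:2039--2087, 2010.

\bibitem{Teixeira} A.~Teixeira. Interlacement percolation on transient weighted
graphs. \emph{Electron. J. Probab.}, 14:1604--1627, 2009.

\bibitem{Zhai} A.~Zhai. Exponential concentration of cover times. \emph{Electron.
J. Probab.}, 23, no.~32, 2018.

\bibitem{Zhou} Y.~Zhou. A limit law for the cover time of the two-dimensional
discrete torus. arXiv:2610.01852.

\end{thebibliography}
\end{document}
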